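\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Critical Lieb--Thirring Bounds by Localization]
{A Localization Proof of the Critical Lieb--Thirring Bounds in Gaps
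and of the Generalized Nevai Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Frank--Simon bounds on
$\sum\dist(e,\sigma(H_0))^{1/2}$, the sum being over the eigenvalues that an
$L^1$ perturbation creates in a gap of a periodic Schr\"odinger operator or of
a finite gap Jacobi matrix. The generalized Nevai conjecture follows. The only
spectral input is a bound on the diagonal Green's function of $H_0$. The proof
uses no Birman--Schwinger principle, no eigenfunction expansion, and no earlier
Lieb--Thirring inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our subject is the discrete spectrum of Schr\"odinger operators on $L^2(\bbR)$
and of Jacobi matrices,
\begin{equation}\label{1.1}
(J\varphi)(n)=a_n\varphi(n+1)+b_n\varphi(n)+a_{n-1}\varphi(n-1),
\end{equation}
on $\ell^2(\bbZ)$ (two-sided) or $\ell^2(\{1,2,\dots\})$ (one-sided). All
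potentials and parameters are real, and eigenvalues are counted with
multiplicity.

The negative eigenvalues of $-\frac{d^2}{dx^2}+V$ obey
$\sum\abs{e}^{1/2}\le C\int\abs{V}\,dx$. This endpoint case of the
Lieb--Thirring inequalities was proven by Weidl \cite{W}. Hundertmark, Lieb,
and Thomas \cite{HLT} found the best constant, and Hundertmark--Simon
\cite{HS02} the Jacobi version. For other backgrounds, Frank, Simon, and Weidl
\cite{FSW} treated eigenvalues outside the convex hull of the essential
spectrum, and Damanik, Killip, and Simon \cite{DKS} the gaps of periodic Jacobi
matrices. The three theorems that follow are due to Frank and Simon
\cite[Thms.~1.1, 6.1, 1.3, and Cor.~6.2]{FS}. Our purpose is to prove them more
simply.

\begin{theorem}[\cite{FS}]\label{T1.1}
Let $H_0=-\frac{d^2}{dx^2}+V_0$ with $V_0$ periodic and locally integrable. For
each gap $(a,b)$ of $\sigma(H_0)$, there is a $C$ such that
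\begin{equation}\label{1.2}
\sum_{e\in\sigma(H_0+V)\cap(a,b)}\dist(e,\sigma(H_0))^{1/2}
\le C\int\abs{V(x)}\,dx
\end{equation}
for all $V\in L^1(\bbR)$.
\end{theorem}

A finite gap set is a union $\fre=\bigcup_{j=1}^{\ell+1}[\alpha_j,\beta_j]$
with $\alpha_1<\beta_1<\alpha_2<\dots<\beta_{\ell+1}$. Its isospectral torus
consists of the two-sided Jacobi matrices $J_0$, with parameters $a_n^{(0)}>0$
and $b_n^{(0)}$, that have spectrum $\fre$ and are reflectionless on $\fre$
(see \cite{CSZ1,CSZR}). We write $\delta a_n=a_n-a_n^{(0)}$ and
$\delta b_n=b_n-b_n^{(0)}$.

\begin{theorem}[\cite{FS}]\label{T1.2}
For each finite gap set $\fre$, there is a $C$ such that
\begin{equation}\label{1.3}
\sum_{e\in\sigma(J)\setminus\fre}\dist(e,\fre)^{1/2}
\le C\sum_{n\in\bbZ}\bigl(\abs{\delta a_n}+\abs{\delta b_n}\bigr)
\end{equation}
for all $J_0$ in the isospectral torus and all two-sided $J$ for which the
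right side is finite. The $a_n$ need not be positive.
\end{theorem}

Much of the interest in \eqref{1.3} comes from the next result. For
$\fre=[-2,2]$, it was conjectured by Nevai and proven by Killip--Simon
\cite{KS}.

\begin{theorem}[\cite{FS}]\label{T1.3}
Let $J_0$ lie in the isospectral torus of $\fre$, and let $J$ be a one-sided
Jacobi matrix with all $a_n>0$ and
$\sum_{n\ge1}(\abs{\delta a_n}+\abs{\delta b_n})<\infty$. If $f(x)\,dx$ is the
absolutely continuous part of the spectral measure of $J$, then
\begin{equation}\label{1.4}
\int_\fre\dist(x,\bbR\setminus\fre)^{-1/2}\log f(x)\,dx>-\infty .
\end{equation}
\end{theorem}

The proof in \cite{FS} first establishes a Birman--Schwinger bound in gaps for
perturbations of indefinite sign. It then expands in eigenfunctions near a band
edge and compares the leading term with the free operator, to which the known
critical bound is applied. In the finite gap case, the required properties of
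the eigenfunctions come from Jost functions and the Fuchsian covering map.

We will instead deduce \eqref{1.2} and \eqref{1.3} from one statement, proven
from scratch. It concerns a pair $H_0$, $H=H_0+V$ and a finite measure $\mu$ on
$\bbR$ in either of two settings.
\begin{itemize}
\item[(S)] $H_0=-\frac{d^2}{dx^2}+V_0$ with
$\Lambda=\sup_x\int_x^{x+1}\abs{V_0}<\infty$, and $V\in L^1(\bbR)$, the sums
being form sums. Here $d\mu=\abs{V}\,dx$.
\item[(J)] $H_0$ and $H$ are bounded two-sided Jacobi matrices,
$\Lambda=\norm{H_0}$, and $V$ has summable parameters $\delta a_n,\delta b_n$.
Here $\mu$ lives on $\bbZ$, and
$\mu(\{n\})=\abs{\delta a_{n-1}}+\abs{\delta b_n}+\abs{\delta a_n}$.
\end{itemize}
For $x$ in $\bbR$, respectively $\bbZ$, let
$G(x;E)=\jap{\delta_x,(H_0-E)^{-1}\delta_x}$ be the diagonal Green's function.

\begin{theorem}\label{T1.4}
In either setting, let $(a,b)$ be a bounded interval disjoint from
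$\sigma(H_0)$, and suppose that
\begin{equation}\label{1.5}
\abs{G(x;E)}\le K\dist(E,\{a,b\})^{-1/2}
\quad\text{for all $x$ and all $E\in(a,b)$.}
\end{equation}
Then, with $C$ depending only on $a,b,K,\Lambda$,
\begin{equation}\label{1.6}
\sum_{e\in\sigma(H)\cap(a,b)}\dist(e,\{a,b\})^{1/2}\le C\mu(\bbR).
\end{equation}
\end{theorem}

\begin{remarks}
1. In case (J), hypothesis \eqref{1.5} is also necessary for \eqref{1.6} to
hold for all $V$. Indeed, if $G(n;E)\ne0$, changing the single entry $b_n$ by
$-1/G(n;E)$ makes $E$ an eigenvalue.

\smallskip
2. Green's function bounds of this type were used by Hundertmark--Simon
\cite{HS08} and Christiansen--Zinchenko \cite{CZ} to estimate traces of
Birman--Schwinger operators. That method gives every power above $\frac12$, but
diverges logarithmically at $\frac12$.

\smallskip
3. We bypass, and do not reprove, the tools of \cite{FS} (Theorem~1.4 and
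Section~4 there). Nor do we discuss the further uses of that Theorem~1.4 for
CLR bounds and Dirac operators.
\end{remarks}

The idea is as follows. Center the gap at $0$, so that it is $(-r,r)$. The
inequality $\norm{H_0\varphi}\ge r\norm{\varphi}$ survives the perturbation if
$\varphi$ lives on an interval whose length times $\mu$-mass is small. We cut
the line into such intervals. Those of large mass are split off, at the price
of four linear conditions each. The others are long, so a slowly varying
partition of unity handles all of them with a small error in energy.

The ingredients have a history. The choice of intervals is Weidl's \cite{W},
who combined it with Neumann bracketing below the spectrum. Squaring an
operator to turn a gap into the bottom of a spectrum is an old device; see, for
example, \cite[Sect.~3]{CSZ2}. The partition of unity is used as in the IMS
formula \cite[Sect.~3.1]{CFKS}. Lemma~\ref{L2.1} is a gap analog of Lyapunov's
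inequality, and the pairing with $\sgn(H_0)$ in its proof is familiar from the
perturbation theory of indefinite forms. As far as we know, their combination
and Theorem~\ref{T1.4} are new.

Section~\ref{s2} contains two lemmas, from which Section~\ref{s3} derives
Theorem~\ref{T1.4}. Sections~\ref{s4} and \ref{s5} read off \eqref{1.5} from
textbook formulas and so obtain Theorems~\ref{T1.1}--\ref{T1.3}. As in
\cite{FS}, the passage from Theorem~\ref{T1.2} to Theorem~\ref{T1.3} quotes the
finite gap Szeg\H{o} theorem of \cite{CSZ2}. The appendix gives a direct
argument that can replace this citation.

\section{Two Localization Lemmas}\label{s2}

In this section and the next, the hypotheses of Theorem~\ref{T1.4} are in
force, and constants depend only on $a,b,K,\Lambda$. After adding a constant to
$H_0$, we have $(a,b)=(-r,r)$, so $\abs{H_0}\ge r$. Expressions like
$\jap{\eta,\abs{H_0}\eta}$ denote quadratic forms.

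We recall two standard facts about case (S). First, if $W\ge0$ and
$\sup_x\int_x^{x+1}W\le\Lambda+1$, then
\begin{equation}\label{2.1}
\int W\abs{\eta}^2\,dx\le\tfrac12\norm{\eta'}^2+C\norm{\eta}^2 .
\end{equation}
Second, $H_0$ and $H$ have form domain $H^1(\bbR)$, and $D(H)$ consists of
those $\varphi\in H^1(\bbR)$ for which $\varphi'$ is locally absolutely
continuous and $-\varphi''+(V_0+V)\varphi\in L^2$. From \eqref{2.1} with
$W=\abs{V_0}$ and $\norm{\eta}_\infty^2\le\norm{\eta}\norm{\eta'}$, we get
\begin{equation}\label{2.2}
\norm{\eta}_\infty^2\le C\jap{\eta,\abs{H_0}\eta},
\quad\text{that is,}\quad
\sup_x\,\jap{\delta_x,\abs{H_0}^{-1}\delta_x}\le C .
\end{equation}
In case (J), \eqref{2.2} holds with $C=1/r$.

\begin{lemma}\label{L2.1}
There is an $\veps\in(0,1]$ with the following property. If $\varphi\in D(H)$
vanishes outside a bounded Borel set $S$ and $(1+\diam S)\,\mu(S)\le2\veps$,
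then
\begin{equation}\label{2.3}
\norm{H\varphi}\ge r\norm{\varphi}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0<s\le\sqrt r$ and $E=r-s^2$. For real $t$ with $\abs{t}\ge r$,
\[
\frac1{\abs{t}-E}=\frac1{t-E}-\frac1{t+E}+\frac1{\abs{t}+E}\,.
\]
So \eqref{1.5} and \eqref{2.2} give
$\jap{\delta_x,(\abs{H_0}-E)^{-1}\delta_x}\le2K/s+C\le A/s$ for a constant
$A\ge\max(1,r^{-1/2})$. Put $q(\eta)=\jap{\eta,(\abs{H_0}-r)\eta}\ge0$. By the
Schwarz inequality, every $\eta$ in the form domain obeys
\begin{equation}\label{2.4}
\norm{\eta}_\infty^2\le\frac As\,\jap{\eta,(\abs{H_0}-E)\eta}
=\frac As\,q(\eta)+As\norm{\eta}^2 .
\end{equation}

Now let $L=1+\diam S$ and $s=1/(2AL)$. The functions $\varphi$ and
$\psi=\sgn(H_0)\varphi$ have the same norm and the same value of $q$. By
\eqref{2.4}, both $\norm{\varphi}_\infty^2$ and $\norm{\psi}_\infty^2$ are at
most
\[
M=2A^2L\,q(\varphi)+\frac{\norm{\varphi}^2}{2L}\,.
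\]
Since $\varphi$ vanishes outside $S$, we have
$\norm{\varphi}^2\le L\norm{\varphi}_\infty^2\le LM$, and hence
$M\le4A^2L\,q(\varphi)$. With $\veps=1/(8A^2)$, it follows that
\[
\abs{\jap{\psi,V\varphi}}\le\norm{\psi}_\infty\int\abs{\varphi}\,d\mu
\le\mu(S)M\le q(\varphi).
\]
Therefore,
\[
\norm{\varphi}\norm{H\varphi}\ge\Real\jap{\psi,H\varphi}
=r\norm{\varphi}^2+q(\varphi)+\Real\jap{\psi,V\varphi}
\ge r\norm{\varphi}^2. \qedhere
\]
\end{proof}

\begin{lemma}\label{L2.2}
There is a $B\ge r$ with the following property. Let $0<\kappa\le1$, and let
$\Omega$ be a Borel set with $\mu(\Omega\cap I)\le\veps\kappa$ for every open
interval $I$ of length $1/\kappa$. If $\varphi\in D(H)$ vanishes outside
$\Omega$, then
\begin{equation}\label{2.5}
\norm{H\varphi}^2\ge(r^2-B^2\kappa^2)\norm{\varphi}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may suppose that $\norm{\varphi}=1$ and $\norm{H\varphi}\le r$. Fix a real
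$\chi\in C_0^\infty(-1,1)$ with $\sum_{k\in\bbZ}\chi(x-k)^2=1$. Put
$\chi_k(x)=\chi(2\kappa x-k)$ and $T_k=[H,\chi_k]$. Each $\chi_k\varphi$ lies
in $D(H)$ and vanishes outside a set $\Omega\cap I$ as in the hypothesis. Since
$(1+1/\kappa)\veps\kappa\le2\veps$, Lemma~\ref{L2.1} applies to it. Summing
over $k$,
\begin{equation}\label{2.6}
\begin{split}
r^2&\le\sum_k\norm{H\chi_k\varphi}^2\\
&=\norm{H\varphi}^2
+2\Real\Bigl\langle H\varphi,\sum_k\chi_kT_k\varphi\Bigr\rangle
+\sum_k\norm{T_k\varphi}^2 .
\end{split}
\end{equation}
It thus suffices to show that
\begin{equation}\label{2.7}
\Bigl\|\sum_k\chi_kT_k\varphi\Bigr\|+\sum_k\norm{T_k\varphi}^2\le C\kappa^2 .
\end{equation}
Note that each point lies in the support of at most two $\chi_k$.

In case (S), $T_k\varphi=-2\chi_k'\varphi'-\chi_k''\varphi$, where
$\abs{\chi_k'}\le C\kappa$, $\abs{\chi_k''}\le C\kappa^2$, and
$\sum_k\chi_k\chi_k'=0$. So \eqref{2.7} holds provided
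$\norm{\varphi'}\le C$. This follows from \eqref{2.1} with
$W=\abs{V_0}+\one_\Omega\abs{V}$, because
\[
\norm{\varphi'}^2\le\jap{\varphi,H\varphi}+\int W\abs{\varphi}^2\,dx
\le r+\tfrac12\norm{\varphi'}^2+C .
\]

In case (J),
$(T_k\varphi)(n)=\sum_{m=n\pm1}H_{nm}(\chi_k(m)-\chi_k(n))\varphi(m)$. If
$\varphi(m)\neq0$, then $m\in\Omega$, so $\abs{H_{nm}}\le\Lambda+1$. Now
\eqref{2.7} follows from
\[
-2\sum_k\chi_k(n)\bigl(\chi_k(m)-\chi_k(n)\bigr)
=\sum_k\bigl(\chi_k(m)-\chi_k(n)\bigr)^2\le C\kappa^2
\]
for $m=n\pm1$.
\end{proof}

\section{The Critical Bound in a General Gap}\label{s3}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
We may suppose $\mu\ne0$. Add to $\mu$ a measure with strictly positive density
to get $\nu\ge\mu$ with $\nu(\bbR)=2\mu(\bbR)$. Let $x_0=0$ and, for $j\ge0$,
\[
x_{j+1}=\sup\{x>x_j:(1+x-x_j)\,\nu((x_j,x))\le\veps\}\in(x_j,\infty).
\]
Define $x_{-1}>x_{-2}>\cdots$ in the same way, moving to the left. With
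$I_j=(x_j,x_{j+1}]$ and $w_j=\nu([x_j,x_{j+1}])$, we have
\begin{equation}\label{3.1}
(1+\abs{I_j})\,\nu((x_j,x_{j+1}))\le\veps\le(1+\abs{I_j})\,w_j
\end{equation}
and $\sum_jw_j\le2\nu(\bbR)=4\mu(\bbR)$. In particular, $\abs{I_j}\to\infty$ as
$j\to\pm\infty$, so the $I_j$ partition $\bbR$.

Fix $\kappa\in(0,1]$. Call $I_j$ \emph{heavy} if $w_j>\veps\kappa/2$ and
\emph{light} otherwise; only finitely many are heavy. By \eqref{3.1}, a light
interval has length at least $2/\kappa-1\ge1/\kappa$, so an open interval of
length $1/\kappa$ meets at most two light intervals. Thus the union, $\Omega$,
of all light intervals obeys the hypothesis of Lemma~\ref{L2.2}.

Let $N(\kappa)$ be the dimension of the spectral subspace of $H$ for the set
$\{t:t^2<r^2-B^2\kappa^2\}$. We claim that
\begin{equation}\label{3.2}
N(\kappa)\le4\,\#\{j:w_j>\veps\kappa/2\}.
\end{equation}
If not, that subspace contains a $\varphi\ne0$ which obeys, at each endpoint
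$x$ of each heavy interval, the two linear conditions
\begin{alignat*}{2}
\varphi(x)&=\varphi'(x)=0&\qquad&\text{in case (S)},\\
\varphi(\lfloor x\rfloor)&=\varphi(\lfloor x\rfloor+1)=0&&\text{in case (J)}.
\end{alignat*}
These conditions imply that $\one_{(x,\infty)}\varphi\in D(H)$ and
$H\one_{(x,\infty)}\varphi=\one_{(x,\infty)}H\varphi$. The same is then true
with $(x,\infty)$ replaced by a heavy $I_j$ or by $\Omega$. For heavy $I_j$,
the function $\one_{I_j}\varphi$ vanishes outside $(x_j,x_{j+1})$, so
Lemma~\ref{L2.1} applies to it by \eqref{3.1}. Lemma~\ref{L2.2} applies to
$\one_\Omega\varphi$. Hence
\[
\norm{H\varphi}^2=\norm{H\one_\Omega\varphi}^2
+\sum_{I_j\text{ heavy}}\norm{H\one_{I_j}\varphi}^2
\ge(r^2-B^2\kappa^2)\norm{\varphi}^2 .
\]
This is impossible for a nonzero vector in our spectral subspace, and
\eqref{3.2} is proven.

By \eqref{3.2}, the spectrum of $H$ in $(-r,r)$ is discrete. Since $B\ge r$,
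\[
\sum_{e\in\sigma(H)\cap(-r,r)}(r^2-e^2)^{1/2}
=B\int_0^1N(\kappa)\,d\kappa
\le\frac{8B}{\veps}\sum_jw_j\le\frac{32B}{\veps}\,\mu(\bbR).
\]
As $r^2-e^2\ge r(r-\abs{e})$, this gives \eqref{1.6}.
\end{proof}

\section{Periodic Schr\"odinger Operators}\label{s4}

Let $V_0$ have period $p$ and discriminant $\Delta(E)$, and let $(a,b)$ be a
gap, that is, a bounded component of $\bbR\setminus\sigma(H_0)$. We use two
facts from Floquet theory (see \cite[Sect.~12]{Wm}). The entire function
$\Delta^2-4$ is positive on $(a,b)$ and has simple zeros at $a$ and $b$. For
$E\in(a,b)$, the equation $-\psi''+V_0\psi=E\psi$ has solutions with
$\psi_\pm(x+p)=\lambda^{\pm1}\psi_\pm(x)$ and
$\psi_+\psi_-'-\psi_+'\psi_-=1$, where $\abs{\lambda}<1$ and
$\lambda+\lambda^{-1}=\Delta(E)$.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Since $\psi_\pm$ decays at $\pm\infty$, we have $G(x;E)=\psi_+(x)\psi_-(x)$.
The solution $u=u_{x,E}$ with $u(x)=0$ and $u'(x)=1$ is
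$\psi_+(x)\psi_--\psi_-(x)\psi_+$. Thus
$u(x+p)=(\lambda^{-1}-\lambda)G(x;E)$, and so
\begin{equation}\label{4.1}
\abs{G(x;E)}=\frac{\abs{u_{x,E}(x+p)}}{\sqrt{\Delta(E)^2-4}}\,.
\end{equation}
By Gronwall's inequality, the numerator is bounded uniformly in $x\in\bbR$ and
$E\in[a,b]$. The zeros of $\Delta^2-4$ at $a$ and $b$ being simple, \eqref{1.5}
holds, and Theorem~\ref{T1.4} applies.
\end{proof}

\section{Finite Gap Jacobi Matrices and the Szeg\H{o} Condition}\label{s5}

Let $R(z)=\prod_{j=1}^{\ell+1}(z-\alpha_j)(z-\beta_j)$, and let $\sqrt R$ be
the branch on $\bbC\setminus\fre$ that behaves like $z^{\ell+1}$ at infinity.
For $H_0=J_0$ in the isospectral torus,
\begin{equation}\label{5.1}
G(n;z)=-\frac{\Pi_n(z)}{\sqrt{R(z)}}\,,\qquad
\Pi_n(z)=\prod_{j=1}^{\ell}(z-\gamma_j(n)),
\end{equation}
with $\gamma_j(n)\in[\beta_j,\alpha_{j+1}]$. This classical formula (see
\cite[Ch.~8]{T} or \cite[Sect.~2]{CZ}) is the exponential Herglotz
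representation of $G(n;\cdot)$. Indeed, to be reflectionless means that this
function has argument $\pi/2$ a.e.\ on $\fre$, and in each gap it is real and
increasing.

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The zeros of $R$ are simple, so \eqref{5.1} gives
$\abs{G(n;E)}\le K\dist(E,\fre)^{-1/2}$ on
$[\alpha_1-2,\beta_{\ell+1}+2]\setminus\fre$. Both $K$ and $\norm{J_0}$ depend
only on $\fre$. Apply Theorem~\ref{T1.4} to the $\ell$ gaps and to
$(\alpha_1-2,\alpha_1)$ and $(\beta_{\ell+1},\beta_{\ell+1}+2)$. This controls
all eigenvalues in $[\alpha_1-1,\beta_{\ell+1}+1]\setminus\fre$.

If $e$ is any other eigenvalue outside $\fre$ and $\varphi_e$ is a normalized
eigenvector, then $\alpha_1\le J_0\le\beta_{\ell+1}$ implies
\[
\dist(e,\fre)^{1/2}\le\dist(e,\fre)\le\abs{\jap{\varphi_e,V\varphi_e}},
\qquad V=J-J_0 .
\]
With the $\varphi_e$ chosen orthonormal, these terms add up to at most
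$\Tr\abs{V}\le\sum_n(2\abs{\delta a_n}+\abs{\delta b_n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Extend the parameters of $J$ to $\bbZ$ by taking $a_0=0$ and copying the other
missing ones from $J_0$. Then $J$ is a direct summand of the resulting matrix,
so by Theorem~\ref{T1.2},
\begin{equation}\label{5.2}
\sum_{e\in\sigma(J)\setminus\fre}\dist(e,\fre)^{1/2}
\le C\Bigl(a_0^{(0)}
+\sum_{n\ge1}\bigl(\abs{\delta a_n}+\abs{\delta b_n}\bigr)\Bigr)<\infty .
\end{equation}
The Szeg\H{o} theorem of Christiansen, Simon, and Zinchenko (\cite{CSZ2}; see
also \cite[Thm.~4.3]{CSZR}) says that \eqref{1.4} holds if $J$ has essential
spectrum $\fre$, the left side of \eqref{5.2} is finite, and
$a_1\cdots a_n/\ca(\fre)^n$ is bounded above and away from zero. Here $\ca$ is
logarithmic capacity. The first and last conditions hold for the one-sided
restriction of $J_0$ \cite{CSZ1}; in particular, $\inf_{n\ge1} a_n^{(0)}>0$.
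They pass to $J$ by Weyl's theorem and because $\prod_{n\ge1}a_n/a_n^{(0)}$
converges in $(0,\infty)$.
\end{proof}

\section*{Appendix: A Direct Route from \eqref{5.2} to the Szeg\H{o} Condition}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

For summable perturbations, the Szeg\H{o} theorem just quoted can be avoided,
and the covering map with it. We follow the scheme of Killip--Simon \cite{KS}:
truncate the perturbation, use a Jensen formula, and pass to the limit by
semicontinuity. Let $\omega$ be the equilibrium measure of $\fre$, and let $g$
be the potential theoretic Green's function with pole at infinity. We need four
standard facts.

\begin{enumerate}
\item[(i)] (\cite[Ch.~8]{T}, \cite[Sect.~5.13]{S}) The $m$-function of the
restriction of $J_0$ to $\{n+1,n+2,\dots\}$, that is, the first diagonal entry
of its resolvent, is
\begin{equation}\label{A.1}
m_n=\frac{p_n+\sqrt R}{2(a_n^{(0)})^2\,\Pi_n}
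\end{equation}
for some real polynomial $p_n$.

\item[(ii)] (\cite[Ch.~5]{S}) On $\fre$, the density of $\omega$ lies between
two positive multiples of $\dist(x,\bbR\setminus\fre)^{-1/2}$. On $\bbR$, we
have $0\le g(x)\le C\dist(x,\fre)^{1/2}$.

\item[(iii)] (Poisson--Jensen) If $D$ is a rational function of $z$ and
$\sqrt{R(z)}$ with real coefficients, and $D(\infty)=1$, then
\[
\int\log\abs{D(x+i0)}\,d\omega(x)
=\sum_{\text{zeros}}g(z)-\sum_{\text{poles}}g(z),
\]
where the sums run over $\bbC\setminus\fre$ and count multiplicity.

\item[(iv)] (Semicontinuity of entropy, \cite[Sect.~5]{KS}) On probability
measures $d\rho=f\,dx+d\rho_{\mathrm{s}}$ supported in a fixed compact
interval, $\rho\mapsto\int\log f\,d\omega$ is weakly upper semicontinuous.
\end{enumerate}

\begin{proof}[Second proof of Theorem~\ref{T1.3}]
Let $J^{[N]}$ be the one-sided matrix with the parameters of $J$ for $n\le N$
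and those of $J_0$ for $n>N$. Let $f_N$ be the density of the absolutely
continuous part of its spectral measure. Since $J^{[N]}\to J$ in norm, the
spectral measures converge weakly. We will show that
\begin{equation}\label{A.2}
\inf_N\int\log f_N\,d\omega>-\infty .
\end{equation}
Then $\int\log f\,d\omega>-\infty$ by (iv). This gives \eqref{1.4} by (ii),
because $\log_+f\le4f^{1/4}$ is $\omega$-integrable by H\"older's inequality.

By the Schur complement formula, the top left $N\times N$ block of
$(J^{[N]}-z)^{-1}$ is $X(z)^{-1}$, where $X(z)$ is the same block of $J-z$ with
$a_N^2m_N(z)$ subtracted from its last diagonal entry. Let $d=\det X$ and
$u=X^{-1}\delta_1$. Cramer's rule gives $u_N=\pm a_1\cdots a_{N-1}/d$. Since
$u_N$ is a matrix element of the resolvent, the zeros of $d$ off $\fre$ are
simple and are eigenvalues of $J^{[N]}$. Taking imaginary parts in
$\jap{u,Xu}=\overline{u_1}$ at $z=x+i0$, we find, a.e.\ on $\fre$,
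\[
\pi f_N=\Ima u_1=a_N^2\abs{u_N}^2\Ima m_N
=(a_1\cdots a_N)^2\,\frac{\Ima m_N}{\abs{d}^2}\,.
\]
Using the parameters of $J_0$ throughout, we get the same formula for $f_0$,
with the same $m_N$ and another determinant, $d^{(0)}$. Thus, with
$D=d/d^{(0)}$,
\begin{equation}\label{A.3}
\log f_N=\log f_0+2\sum_{n=1}^N\log\frac{a_n}{a_n^{(0)}}-2\log\abs{D}.
\end{equation}

By \eqref{A.1} and (ii), $\log f_0\in L^1(d\omega)$. Also, \eqref{A.1} and
$\int_\fre\Ima m_n\,dx\le\pi$ show that $\inf_na_n^{(0)}>0$, so the sum in
\eqref{A.3} is bounded in $N$. Finally, $D(\infty)=1$, and a zero of $D$ off
$\fre$ comes from a zero of $d$ or a pole of $d^{(0)}$. Such poles are simple
and lie among the $\gamma_j(N)$. So, by (iii),
\[
\int\log\abs{D}\,d\omega
\le\sum_{e\in\sigma(J^{[N]})\setminus\fre}g(e)+\sum_{j=1}^\ell g(\gamma_j(N)).
\]
By (ii) and by \eqref{5.2} applied to $J^{[N]}$, the right side is bounded in
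$N$. This proves \eqref{A.2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CSZ1} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko,
\textit{Finite gap Jacobi matrices, I. The isospectral torus},
Constr. Approx. \textbf{32} (2010), 1--65.

\bibitem{CSZ2} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko,
\textit{Finite gap Jacobi matrices, II. The Szeg\H{o} class},
Constr. Approx. \textbf{33} (2011), 365--403.

\bibitem{CSZR} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko,
\textit{Finite gap Jacobi matrices: A review},
Proc. Sympos. Pure Math. \textbf{87} (2013); arXiv:1301.5073.

\bibitem{CZ} J.~S.~Christiansen and M.~Zinchenko,
\textit{Lieb--Thirring inequalities for finite and infinite gap Jacobi
matrices}, Ann. Henri Poincar\'e \textbf{18} (2017); arXiv:1609.09566.

\bibitem{CFKS} H.~L.~Cycon, R.~G.~Froese, W.~Kirsch, and B.~Simon,
\textit{Schr\"odinger Operators with Application to Quantum Mechanics and
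Global Geometry}, Springer, Berlin, 1987.

\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon,
\textit{Perturbations of orthogonal polynomials with periodic recursion
coefficients}, Ann. of Math. (2) \textbf{171} (2010), 1931--2010.

\bibitem{FS} R.~L.~Frank and B.~Simon,
\textit{Critical Lieb--Thirring bounds in gaps and the generalized Nevai
conjecture for finite gap Jacobi matrices},
Duke Math. J. \textbf{157} (2011), 461--493; arXiv:1003.4703.

\bibitem{FSW} R.~L.~Frank, B.~Simon, and T.~Weidl,
\textit{Eigenvalue bounds for perturbations of Schr\"odinger operators and
Jacobi matrices with regular ground states},
Comm. Math. Phys. \textbf{282} (2008), 199--208.

\bibitem{HLT} D.~Hundertmark, E.~H.~Lieb, and L.~E.~Thomas,
\textit{A sharp bound for an eigenvalue moment of the one-dimensional
Schr\"odinger operator}, Adv. Theor. Math. Phys. \textbf{2} (1998), 719--731.

\bibitem{HS02} D.~Hundertmark and B.~Simon,
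\textit{Lieb--Thirring inequalities for Jacobi matrices},
J. Approx. Theory \textbf{118} (2002), 106--130.

\bibitem{HS08} D.~Hundertmark and B.~Simon,
\textit{Eigenvalue bounds in the gaps of Schr\"odinger operators and Jacobi
matrices}, J. Math. Anal. Appl. \textbf{340} (2008), 892--900.

\bibitem{KS} R.~Killip and B.~Simon,
\textit{Sum rules for Jacobi matrices and their applications to spectral
theory}, Ann. of Math. (2) \textbf{158} (2003), 253--321.

\bibitem{S} B.~Simon, \textit{Szeg\H{o}'s Theorem and Its Descendants},
Princeton University Press, Princeton, NJ, 2011.

\bibitem{T} G.~Teschl,
\textit{Jacobi Operators and Completely Integrable Nonlinear Lattices},
Math. Surveys Monogr. \textbf{72}, Amer. Math. Soc., Providence, RI, 2000.

\bibitem{W} T.~Weidl,
\textit{On the Lieb--Thirring constants $L_{\gamma,1}$ for $\gamma\ge1/2$},
Comm. Math. Phys. \textbf{178} (1996), 135--146.

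\bibitem{Wm} J.~Weidmann,
\textit{Spectral Theory of Ordinary Differential Operators},
Lecture Notes in Math. \textbf{1258}, Springer, Berlin, 1987.

\end{thebibliography}

\end{document}
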